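\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmS}{Theorem S}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Inm}{\mathbb{I}^{n\times m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\W}{W_{n,m}^{\vv b}}
\newcommand{\dist}{\operatorname{dist}}

\title{Schmidt's theorem, Hausdorff measures and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Mass Transference Principle for linear forms, and with it of the passage from Lebesgue to Hausdorff measure in Schmidt's theorem, due to Beresnevich and Velani. The idea is that any cover of the $\limsup$ set by open balls with finite $f$-sum must cover almost every point. This follows from Lebesgue's differentiation theorem and Baire's theorem. The proof needs neither slicing nor a Cantor construction, and the Mass Transference Principle for balls comes out as a special case.
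\end{abstract}

\section{Introduction}

Let $n,m\ge1$, let $\vv b\in\R^m$, and let $\Psi:\Z^n\to\R^+:=[0,\infty)$ satisfy $\Psi(\vv a)\to0$ as $|\vv a|:=\max_i|a_i|\to\infty$. Write points of $\R^{n\times m}$ as $X=(\vv x_1,\dots,\vv x_m)$ with $\vv x_j\in\R^n$, and let $\|\cdot\|$ denote distance to $\Z$. The object of study is the set $\W(\Psi)$ of those $X\in\Inm:=[0,1)^{n\times m}$ for which
\begin{equation}\label{ineq}
\max_{1\le j\le m}\|\vv a\cdot\vv x_j-b_j\|<\Psi(\vv a)
\end{equation}
has infinitely many solutions $\vv a\in\Z^n$. We use the same notation for functions that do not tend to zero.

Geometrically, \eqref{ineq} says that $X$ is close to one of the $(n-1)m$-dimensional planes
\[
R_{\vv a,\vv p}:=\{X:\ \vv a\cdot\vv x_j-b_j=p_j\ \text{ for } 1\le j\le m\}
\qquad(\vv a\ne\vv0,\ \vv p\in\Z^m).
\]
Indeed, in the norm $\max_j\sum_i|x_{j,i}|$ the distance from $X$ to $R_{\vv a,\vv p}$ is exactly $\max_j|\vv a\cdot\vv x_j-b_j-p_j|/|\vv a|$. So for $X\in\Inm$ and $\vv a\ne\vv 0$, inequality \eqref{ineq} is equivalent to
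\begin{equation}\label{geom}
\dist(X,R_{\vv a,\vv p})<\frac{\Psi(\vv a)}{|\vv a|}
\quad\text{for some $\vv p\in\Z^m$ with }|\vv p|\le n|\vv a|+|\vv b|+1.
\end{equation}

\subsection{The Lebesgue theory}

Write $|\cdot|_k$ for Lebesgue measure on $\R^k$. Beresnevich and Velani \cite{BVslice} start from the following zero--one law, which they quote as Schmidt's theorem.

\begin{thmS}
Let $m\ge2$ and $\Theta:\Z^n\to\R^+$. Then $|\W(\Theta)|_{nm}$ is $0$ if $\sum_{\vv a}\Theta(\vv a)^m$ converges, and $1$ if it diverges.
\end{thmS}

This is also our only arithmetic input. For the statement in this generality and its history, see the preprint of Allen, Hauke-Treuer and Ram\'irez \cite[\S1]{AHR}, which completes the case $m=2$. The case $m\ge3$ is \cite[Theorem 2.3]{Ram}.

\medskip
\noindent\emph{Remark.} In \cite{BVslice}, Theorem S and Theorem \ref{t1} below are stated for $n+m>2$. That range also includes the pairs with $m=1$ and $n\ge2$, and for these both statements are known to be false \cite[\S1]{AHR}. Indeed, Duffin and Schaeffer \cite{DS} constructed a function $\psi\to0$ with $\sum\psi(q)=\infty$ such that, for almost all $x$, the inequality $\|qx\|<\psi(q)$ has finitely many solutions. Take $\vv b=0$, put $\Psi(q,0,\dots,0)=\psi(q)$ for $q\ge 1$, and put $\Psi=0$ elsewhere. Then $\sum\Psi(\vv a)$ diverges, but $W^0_{n,1}(\Psi)$ is null. Thus the condition $m\ge2$ retains every pair $(n,m)$ for which the statements are true.

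\subsection{The Hausdorff theory}

Dimension functions $f$ and the measures $\cH^f$ are recalled in \S\ref{HM}. The following is \cite[Theorem 1]{BVslice}, with its range corrected as above.

\begin{theorem}\label{t1}
Let $m\ge2$. Suppose that $f$ and $g(r):=r^{-(n-1)m}f(r)$ are dimension functions and that $r^{-nm}f(r)$ is monotonic. Then
\[
\cH^f\big(\W(\Psi)\big)=
\begin{cases}
0&\text{if }\ \displaystyle\sum_{\vv a\ne\vv0}|\vv a|^m\,g\big(\Psi(\vv a)/|\vv a|\big)<\infty,\\[3ex]
\cH^f(\Inm)&\text{if }\ \displaystyle\sum_{\vv a\ne\vv0}|\vv a|^m\,g\big(\Psi(\vv a)/|\vv a|\big)=\infty.
\end{cases}
\]
\end{theorem}

The convergence half is a routine covering argument. The work lies in passing from Lebesgue to Hausdorff measure in the divergence half, and this step is valid in all dimensions.

\begin{theorem}\label{t2}
Let $n,m\ge1$, and let $f,g$ be as in Theorem \ref{t1}. Put $\Theta(\vv a):=|\vv a|\,g(\Psi(\vv a)/|\vv a|)^{1/m}$ for $\vv a\neq\vv 0$, and $\Theta(\vv0):=0$. Then
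\[
|\W(\Theta)|_{nm}=1\quad\Longrightarrow\quad\cH^f\big(\W(\Psi)\big)=\cH^f(\Inm).
\]
\end{theorem}

Theorem \ref{t2} is a special case of the Mass Transference Principle for linear forms, Theorem \ref{t3} below. That principle is the other main result of \cite{BVslice}, where the planes are required to be uniformly transverse to a fixed subspace. Allen and Beresnevich \cite{AB} removed this requirement, and we state Theorems \ref{t2} and \ref{t3} in their form. The contribution of this note is the proof.

The argument of \cite{BVslice} slices the $\limsup$ set and applies on each slice the Mass Transference Principle for balls \cite{BVmtp}. The latter is proved by building a Cantor subset and a measure on it, and \cite{AB} carries out such a construction directly for planes. Three later approaches are simpler. Hussain and Simmons \cite{HS} recover the principle for balls from a refined covering lemma and a general recursive construction of a measure. Eriksson-Bique \cite{EB} and He \cite{He} work with Hausdorff content, in the spirit of Falconer's sets with large intersection \cite{Fal} (see also Durand \cite{Dur}), and He's results include the case of planes. Both first bound from below the content of each tail union in every ball. They then prove a separate theorem showing that such bounds survive a countable intersection. These two papers are the closest to the present one.

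Here no estimate has to survive the intersection. We fix a cover of the $\limsup$ set by open balls with $\sum f(r_j)<\infty$, and suppose that it misses a set of positive Lebesgue measure. After discarding a null set, we obtain a relatively closed uncovered set $K$. One application of the differentiation theorem shows that every tail union is dense in $K$. Baire's theorem then puts a point of the $\limsup$ set in $K$, which is absurd. The whole proof of Theorem \ref{t3} consists of Lemmas \ref{sparse} and \ref{slab} and \S\ref{proof3}, and it quotes only textbook facts.

Viewing a $\limsup$ set as a dense $G_\delta$ is classical, and underlies \cite{Fal}. What appears to be new is to do so inside the complement of the cover.

\section{Preliminaries}

Throughout, $k=l+m$ with integers $l\ge0$ and $m\ge1$. Unless stated otherwise, balls are open and Euclidean (any other norm would serve equally well), and $\omega_k$ is the volume of the unit ball. Distances to planes are measured in a fixed but arbitrary norm, and
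\[
\Delta(R,\delta):=\{x\in\R^k:\dist(x,R)<\delta\}.
\]
Constants implied by $\ll$ and $\gg$ depend only on the dimensions, the norm and $f$, and in \S\ref{conv} on $\vv b$.

\subsection{Hausdorff measures}\label{HM}

A \emph{dimension function} is a continuous non-decreasing $f:\R^+\to\R^+$ with $f(0)=0$. For $A\subset\R^k$, let $\cH^f_\varepsilon(A)$ be the infimum of $\sum_jf(r_j)$ over countable covers of $A$ by balls of radii $r_j\le\varepsilon$, and let $\cH^f(A):=\lim_{\varepsilon\to0}\cH^f_\varepsilon(A)$. As $f$ is continuous, open and closed balls give the same measure.

When $r^{-k}f(r)$ is monotonic, put
\[
L:=\lim_{r\to0}r^{-k}f(r)\in[0,\infty].
\]
If $L$ is finite, then $\cH^f=L\,\cH^k=L\,\omega_k^{-1}|\cdot|_k$; see \cite[Chapter 4]{Mat}. So in all cases
\begin{equation}\label{upper}
\cH^f(\Omega)\le L\,\omega_k^{-1}|\Omega|_k
\end{equation}
for any ball or cube $\Omega$, with or without boundary points.

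\subsection{Two classical theorems}

\noindent\emph{Lebesgue's differentiation theorem} \cite[Theorem 3.22]{Fol}. If $\mu$ is a locally finite Borel measure on $\R^k$ whose absolutely continuous part has density $h$, then $\mu(B(x,\rho))/|B(x,\rho)|_k\to h(x)$ as $\rho\to0$, for Lebesgue almost every $x$.

\medskip
\noindent\emph{Baire's theorem.} In a non-empty locally compact metric space, countably many dense open sets have a common point.

\subsection{The sparseness lemma}

A summable family of weighted balls has very little weight near a typical point that it misses.

\begin{lemma}\label{sparse}
Let $(U_j)$ be a countable family of balls in $\R^k$ with union $G$, and let $w_j\ge0$ satisfy $\sum_jw_j<\infty$. Then for almost every $x\notin G$,
\begin{equation}\label{small}
\sum_{j\,:\ U_j\cap B(x,\rho)\ne\emptyset}w_j=o(\rho^k)\qquad\text{as }\rho\to0.
\end{equation}
\end{lemma}

\begin{proof}
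Let $c_j$ be the centre of $U_j$, and define
\[
\mu(A):=|A\cap G|_k+\sum_{j\,:\ c_j\in A}w_j.
\]
The second term is a finite singular measure. By the differentiation theorem, $\mu(B(x,\rho))=o(\rho^k)$ for almost every $x\notin G$. Fix such an $x$.

Suppose that some $U_j$ of radius at least $\rho$ contains a point $z\in B(x,\rho)$. Contracting $U_j$ towards $z$ gives a ball of radius $\rho$ inside $G\cap B(x,3\rho)$. Hence $\mu(B(x,3\rho))\ge\omega_k\rho^k$, which is false for small $\rho$. So for small $\rho$, every $U_j$ meeting $B(x,\rho)$ has radius less than $\rho$, and thus has its centre in $B(x,2\rho)$. The sum in \eqref{small} is then at most $\mu(B(x,2\rho))=o(\rho^k)$.
\end{proof}

\subsection{The slab lemma}

The next estimate is a standard volume computation; for $l=0$ compare \cite[\S1.2]{HS}.

\begin{lemma}\label{slab}
Let $f$ and $g(r):=r^{-l}f(r)$ be dimension functions, with $r^{-k}f(r)$ monotonic and $L>0$. Given an $l$-dimensional plane $R$, a point $y\in R$ and $0<\delta\le1$, put
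\[
\rho:=g(\delta)^{1/m},\qquad T:=B(y,\rho)\cap\Delta(R,\delta).
\]
Then $|T|_k>0$, and every ball $U$ of radius $r$ satisfies
\[
\frac{|U\cap T|_k}{|T|_k}\ll\frac{f(r)}{\rho^k}.
\]
\end{lemma}

\begin{proof}
Since $L>0$, the function $g$ is positive on $(0,\infty)$. On $(0,1]$, the function $r^{-m}g(r)=r^{-k}f(r)$ is either non-increasing or lies between the positive constants $L$ and $g(1)$. In both cases $\delta^m\ll g(\delta)$, that is, $\delta\ll\rho$. In both cases we also have, for $r\le\delta$,
\begin{equation}\label{mono}
\frac{\min(r,\delta)^m}{g(r)}\ll\frac{\delta^m}{g(\delta)}.
\end{equation}
For $r>\delta$, \eqref{mono} holds because $g$ is non-decreasing.

Use orthonormal coordinates adapted to $R$. The set $T$ contains a box with $l$ sides $\gg\rho$ and $m$ sides $\gg\delta$. The set $U\cap T$ lies in a box with $l$ sides $\ll r$ and $m$ sides $\ll\min(r,\delta)$. By \eqref{mono},
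\[
\frac{|U\cap T|_k}{|T|_k}\ll\frac{r^l\min(r,\delta)^m}{\rho^l\,\delta^m}\ll\frac{r^lg(r)}{\rho^lg(\delta)}=\frac{f(r)}{\rho^k}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t1}}

Here $k=nm$ and $l=(n-1)m$.

\subsection{The convergence case}\label{conv}

If $\Psi(\vv a)=0$, then \eqref{ineq} has no solutions. Otherwise let $\delta:=\Psi(\vv a)/|\vv a|$, and take $|\vv a|$ large enough that $\Psi(\vv a)\le1$. By \eqref{geom}, the solutions $X\in\Inm$ lie in $\ll|\vv a|^m$ sets of the form $\Inm\cap\Delta(R_{\vv a,\vv p},\delta)$. Each of these is covered by $\ll\delta^{-l}$ balls of radius $\delta$. Since $\delta^{-l}f(\delta)=g(\delta)$, for all large $N$ we have
\[
\cH^f_{1/N}\big(\W(\Psi)\big)\ll\sum_{|\vv a|\ge N}|\vv a|^m\,g\big(\Psi(\vv a)/|\vv a|\big).
\]
The right side tends to zero as $N\to\infty$. This argument is valid for all $n,m\ge1$. \qed

\subsection{The divergence case}

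With $\Theta$ as in Theorem \ref{t2}, the hypothesis is that $\sum\Theta(\vv a)^m=\infty$. Theorem S gives $|\W(\Theta)|_{nm}=1$, and Theorem \ref{t2}, proved in the next section, gives the result. \qed

\medskip
\noindent\emph{Remark.} It is enough to know Theorem S for functions tending to zero, as it is quoted in \cite{BVslice}. For if $\Theta(\vv a_t)\ge\eta>0$ for distinct $\vv a_1,\vv a_2,\dots$, we may apply it to the smaller function equal to $\eta\,t^{-1/m}$ at $\vv a_t$ and to zero elsewhere. Thus for every $n,m\ge1$, the divergence half of the Lebesgue statement implies that of the Hausdorff statement. This implication is \cite[Theorem 2]{BVslice}.

\section{Mass transference for linear forms}

\subsection{The framework and the main result}

Let $(R_i)_{i\in\N}$ be any sequence of $l$-dimensional affine planes in $\R^k$. For a sequence $\Upsilon=(\Upsilon_i)$ of non-negative numbers tending to zero, put
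\[
\Lambda(\Upsilon):=\bigcap_{N\ge1}\ \bigcup_{i\ge N}\Delta(R_i,\Upsilon_i).
\]

\begin{theorem}\label{t3}
Suppose that $f$ and $g(r):=r^{-l}f(r)$ are dimension functions and that $r^{-k}f(r)$ is monotonic. Let $\Omega\subset\R^k$ be a ball or a cube, with or without boundary points. If almost every point of $\Omega$ lies in $\Lambda\big(g(\Upsilon)^{1/m}\big)$, then
\[
\cH^f\big(\Omega\cap\Lambda(\Upsilon)\big)=\cH^f(\Omega).
\]
\end{theorem}

The hypothesis passes to every ball inside $\Omega$, and hence so does the conclusion. We therefore obtain \cite[Theorem 3]{BVslice} without its transversality conditions (i) and (ii), which is \cite[Theorem 1]{AB}. The case $l=0$ is the Mass Transference Principle for balls in $\R^k$ \cite[Theorem 2]{BVmtp}.

\subsection{Theorem \ref{t3} $\Longrightarrow$ Theorem \ref{t2}}

The deduction follows \cite{AB}. Take $k=nm$, $l=(n-1)m$ and $\Omega=\Inm$, with the norm used in \eqref{geom}. Enumerate the pairs $(\vv a,\vv p)$ with $\vv a\ne\vv0$ and $|\vv p|\le n|\vv a|+|\vv b|+1$. To each attach the plane $R_{\vv a,\vv p}$ and the width $\Upsilon_{\vv a,\vv p}:=\Psi(\vv a)/|\vv a|$, so that $g(\Upsilon_{\vv a,\vv p})^{1/m}=\Theta(\vv a)/|\vv a|$. Each $\vv a$ occurs in only finitely many pairs. Hence the widths tend to zero, and \eqref{geom}, applied to $\Psi$ and to $\Theta$, gives
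\[
\Omega\cap\Lambda(\Upsilon)=\W(\Psi),\qquad
\Omega\cap\Lambda\big(g(\Upsilon)^{1/m}\big)=\W(\Theta).
\]
With these choices Theorem \ref{t3} is Theorem \ref{t2}. \qed

\subsection{Proof of Theorem \ref{t3}}\label{proof3}

By \eqref{upper}, it suffices to show that
\begin{equation}\label{goal}
\cH^f\big(\Omega\cap\Lambda(\Upsilon)\big)\ge L\,\omega_k^{-1}|\Omega|_k.
\end{equation}
For this we may assume that $L>0$ and that $\Omega$ is open. We may also assume that $0<\Upsilon_i\le1$ for all $i$, since deleting the other indices changes neither $\limsup$ set. Write
\[
\Delta_i:=\Delta(R_i,\Upsilon_i),\qquad\rho_i:=g(\Upsilon_i)^{1/m},
\]
and note that $\rho_i\to0$.

\begin{claim}
If balls $U_j$ of radii $r_j$ cover $\Omega\cap\Lambda(\Upsilon)$ and $\sum_jf(r_j)<\infty$, then they cover almost all of $\Omega$.
\end{claim}

Granting the Claim, any such cover with all $r_j\le\varepsilon$ has $\sum_j\omega_kr_j^k\ge|\Omega|_k$, and so
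\[
\sum_jf(r_j)\ \ge\ \Big(\inf_{0<r\le\varepsilon}r^{-k}f(r)\Big)\,\omega_k^{-1}|\Omega|_k.
\]
Covers with $\sum_jf(r_j)=\infty$ satisfy this trivially. Letting $\varepsilon\to0$ gives \eqref{goal}.

\begin{proof}[Proof of the Claim]
Let $G:=\bigcup_jU_j$ and suppose that $|\Omega\setminus G|_k>0$. Put
\[
K:=\{x\in\Omega:\ |B(x,r)\setminus G|_k>0\ \text{ for all }r>0\}.
\]
This set is closed in $\Omega$, and hence locally compact. It is disjoint from $G$, because $G$ is open. It contains almost all of $\Omega\setminus G$, because $\Omega\setminus K$ is covered by countably many balls $B$ with $|B\setminus G|_k=0$. Consequently $K$ is non-empty, and any open set that meets $K$ does so in positive measure.

Call $x\in K$ \emph{typical} if it lies in $\Lambda(g(\Upsilon)^{1/m})$ and satisfies \eqref{small} with $w_j=f(r_j)$. By the hypothesis and Lemma \ref{sparse}, almost every point of $K$ is typical. So typical points are dense in $K$.

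Fix a typical $x$, and let $i$ run through the infinitely many indices with $\dist(x,R_i)<\rho_i$. Choose $y_i\in R_i$ nearest to $x$. Then
\[
T_i:=B(y_i,\rho_i)\cap\Delta_i\ \subset\ B(x,C\rho_i),
\]
where $C$ depends only on the norm. By Lemma \ref{slab} and \eqref{small},
\[
\frac{|G\cap T_i|_k}{|T_i|_k}\ \le\ \sum_j\frac{|U_j\cap T_i|_k}{|T_i|_k}
\ \ll\ \frac1{\rho_i^k}\sum_{j\,:\ U_j\cap B(x,C\rho_i)\ne\emptyset}f(r_j)\ \longrightarrow\ 0.
\]
So for all large $i$ in our sequence, $T_i\subset\Omega$ and $|T_i\setminus G|_k>0$. It follows that $T_i$ meets $K$. Thus $K\cap\Delta_i$ contains a point within $C\rho_i$ of $x$.

We have shown that, for each $N$, the closure of
\[
O_N:=K\cap\bigcup_{i\ge N}\Delta_i
\]
contains every typical point. Hence $O_N$ is dense in $K$, and it is clearly open in $K$. By Baire's theorem, there is a point in $\bigcap_NO_N=K\cap\Lambda(\Upsilon)$. This point lies in $\Omega\cap\Lambda(\Upsilon)$ but not in $G$, contradicting the assumption that the $U_j$ form a cover. This proves the Claim, and with it Theorem \ref{t3}.
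\end{proof}

\end{document}
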